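\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}[1][Proof]%
{\par\addvspace{6pt}\noindent{\bf #1.}\hskip\labelsep\ignorespaces}%
{{\hfill $\square$}\par\addvspace{6pt}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\End}{{\rm End}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{The Lie algebra of the vanishing-off subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the graded Lie algebras that are formed by the quotients $G_i/V_i$, where $G_i$ is the lower central series of a finite group and $V_i$ is the central series that starts at its vanishing-off subgroup. We obtain the optimal bound for every index $|G_i:V_i|$, and we answer several questions of Lewis.

MSC primary: 20C15, MSC secondary: 20D15, 20F40
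\end{abstract}

\section{Introduction}

All groups in this paper are finite, and $G$ is nonabelian. In \cite{vos}, Lewis introduced the {\it vanishing-off subgroup} $V(G)$. It is the smallest subgroup of $G$ outside of which all the nonlinear irreducible characters are zero. He compared the series $V_1=V(G)$, $V_{i+1}=[V_i,G]$ with the lower central series $G_1=G$, $G_{i+1}=[G_i,G]$. One always has $G_{i+1}\le V_i\le G_i$, and once the two series meet, they agree from then on. Thus, the case of interest is $V_2<G_2$. The largest $i$ with $V_i<G_i$ is the {\it vanishing height} of $G$.

When $V_2<G_2$, Theorem 2 of \cite{vos} says that all the quotients $G_i/V_i$ are elementary abelian $p$-groups for a single prime $p$, that $|G:V_1|=q^2$ for a power $q$ of $p$, and that $|G_2:V_2|\le q$. When $V_3<G_3$, Theorem 3 of \cite{vos} gives $|G_2:V_2|=q$. It also shows that the subgroup $C$ defined by $C/V_3={\bf C}_{G/V_3}(G'/V_3)$ either equals $V_1$ or has index $q$. Lewis asked for a bound on $|G_i:V_i|$ in terms of $|G:V_1|$ when $i\ge 3$. He also asked whether the vanishing height is bounded, and whether there is a largest nilpotence class $c$ for which $V(G)$ can equal the term $Z_{c-1}$ of the upper central series.

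Mlaiki \cite{Ml} proved that $|G_3:V_3|\le q^2$. He obtained the same bound for $|G_i:V_i|$ under an additional hypothesis, called $H_1$ there, on the centers of the groups $G/N$ with $V_i\le N<G_i$. Our first theorem gives the optimal bounds for every $i$ with no additional hypothesis. We write
$$
\ell(i)=\frac1i\sum_{d\mid i}\mu(d)\,2^{i/d},
$$
where $\mu$ is the M\"obius function. The first values are $2,1,2,3,6,9$.

\begin{thm}\label{bounds}
Let $G$ be a group with $V_2<G_2$. Write $|G:V(G)|=q^2$, where $q$ is a power of the prime $p$, and let $h$ be the vanishing height. Then the following are true:
\begin{enumerate}
\item $|G_i:V_i|\le q^{\ell(i)}$ for all $i\ge1$.
\item $|G_i:V_i|\ge q$ for $1\le i<h$.
\item If $i\ge 2$ and $G'/V_i$ is abelian, then $|G_i:V_i|\le q^{i-1}$.
\end{enumerate}
These bounds are optimal for every prime power $q$ and every $h\ge2$. There is a $p$-group of class $h$ with $V(G)=Z_{h-1}$ that gives equality in (1) for all $i\le h$, and there is a metabelian $p$-group that gives equality in (3) for all $i$ with $2\le i\le h$. For each $i$ with $3\le i\le h$, every nontrivial power of $p$ allowed by (1) and (2) occurs as $|G_i:V_i|$.
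\end{thm}

In particular, the vanishing height is unbounded, the equality $V(G)=Z_{c-1}$ occurs in every class $c\ge 2$, and no bound for $|G_i:V_i|$ can be independent of $i$. We should note that Theorem 2 (d) in the arXiv version of \cite{Ml} asserts that $|G_i:V_i|\le |G:C|$ whenever $V_i<G_i$ and $G'/V_i$ is abelian. The metabelian groups in Theorem \ref{bounds} show that this fails for $i\ge4$, so the hypothesis $H_1$ cannot be dropped there.

We derive Theorem \ref{bounds} from a description of all the quotients $G_i/V_i$ at once. When $V_2<G_2$, commutation makes
$$
L(G)=\bigoplus_{i\ge1}G_i/V_i
$$
a graded Lie algebra over $\F_p$. We will say that a finite graded Lie algebra $L=\bigoplus_{i\ge1}L_i$ over $\F_p$ is {\it nonsingular} if it is generated by $L_1$ and $[a,L_1]=L_2\ne0$ for every nonzero $a\in L_1\neq 0$. It is easy to see that $L(G)$ is nonsingular. This condition involves only the first two degrees, but it turns out to be the only restriction.

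\begin{thm}\label{real}
A graded Lie algebra $L$ over $\F_p$ is isomorphic to $L(G)$ for some group $G$ with $V_2<G_2$ if and only if $L$ is nonsingular. If $L$ is nonsingular of class $c$, then $G$ can be chosen to be a $p$-group of class $c$ with $V(G)=Z_{c-1}$.
\end{thm}

In class $2$, nonsingular algebras are the commutator maps of semi-extraspecial groups, and every finite semifield gives one. From class $4$ on, we show that only fields survive. Let $F=\bigoplus_{i\ge 1}F_i$ be the free Lie algebra on two generators over $\F_q$, regarded as a Lie algebra over $\F_p$. Thus, an ideal of $F$ need not be an $\F_q$-subspace. By Witt's formula, $|F_i|=q^{\ell(i)}$. The {\it Heisenberg group} over $\F_q$ is a Sylow $p$-subgroup of ${\rm SL}_3(q)$.

\begin{thm}\label{struct}
Let $G$ be a group with $V_2<G_2$ and $|G:V(G)|=q^2$. Suppose that $V_4<G_4$ or that $|G_3:V_3|>q^{2/3}$. Then the following are true:
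\begin{enumerate}
\item $G/V_2$ is isoclinic to the Heisenberg group over $\F_q$.
\item $L(G)\cong F/I$ for a graded ideal $I$ of $F$ with $I_1=I_2=0$.
\end{enumerate}
Conversely, every finite quotient $F/I$ of this form is isomorphic to $L(G)$ for some $G$. Whenever $q$ is a cube, there is a group with $|G_3:V_3|=q^{2/3}$ for which (1) fails.
\end{thm}

A Camina $p$-group of class $3$ has $V_1=G'$, $V_2=G_3$, and $V_3=1$. For these groups, Mann and Scoppola proved that $G/G_3$ is the Heisenberg group when $|G_3|=q$ (Theorem 1.3 of \cite{MS}; see also Section 5 of \cite{cent}). Naik, Kitture, and Yadav \cite{NKY} reached the same conclusion about $G/{\bf Z}(G)$ for $p$-groups of class $3$ with two class sizes. For Camina groups, Theorem \ref{struct} gives this conclusion up to isoclinism as soon as $|G_3|>q^{2/3}$.

Finally, we carry the results of \cite{vos} regarding $C$ down the whole series. For $i\ge 2$, define $C_i$ by $C_i/V_{i+1}={\bf C}_{G/V_{i+1}}(G_i/V_{i+1})$, so that $C_2=C$.

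\begin{thm}\label{cents}
Suppose that $i\ge2$ and $V_{i+1}<G_{i+1}$, and write $|G:V(G)|=q^2$. Then the following are true:
\begin{enumerate}
\item $|G_{i+1}:V_{i+1}|\le|G_i:V_i|^2$.
\item Either $C_i=V_1$, or $V_1<C_i$ and $|G:C_i|=q$.
\item If $V_1<C_i$, then $|G_{i+1}:V_{i+1}|\le|G_i:V_i|$, $C_i'=V_2$, and $V(C_i)\le V_1$.
\item If $V_1<C_i$ and $[V_1,C_i]<V_2$, then $q$ is a square.
\end{enumerate}
\end{thm}

On the evidence of his examples, Lewis suggested that $C=V_1$ is equivalent to $|G_3:V_3|=|G:V_1|$. We will see that this is true when $q$ is a prime and false for every other $q$.

\section{The Lie algebra associated with $V(G)$}

In this section, we prove Theorem \ref{real}. Commutators and Lie products are left-normed. Following \cite{vos}, we call $g\in G$ a {\it Camina element} if its conjugacy class is $gG'$, that is, if every element of $G'$ has the form $[g,y]$. By Lemma 2.1 of \cite{vos}, this happens exactly when all the nonlinear irreducible characters vanish at $g$. In particular, all the elements of $G\setminus V(G)$ are Camina elements. We begin with the easy direction of the theorem.

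\begin{lemma}\label{lie}
If $V_2<G_2$, then commutation makes $L(G)$ a nonsingular Lie algebra whose class is the vanishing height of $G$.
\end{lemma}

\begin{proof}
The usual Lie ring $\bigoplus G_i/G_{i+1}$ is generated by its first component. Since $[V_i,G]=V_{i+1}$, the subgroup $\bigoplus V_i/G_{i+1}$ is invariant under multiplication by that component, and so it is an ideal. The quotient is $L(G)$, and it has characteristic $p$ by Theorem 2 of \cite{vos}. When $G_{i+1}=G_i$ we have $V_i=G_i$, so $L(G)$ is finite, and its class is the vanishing height. If $a=gV_1\ne0$, then $g$ is a Camina element, and hence $[a,L_1]=L_2$.
\end{proof}

We will use the next observation to recognize $V(G)$.

\begin{lemma}\label{recog}
Let $N$ be a normal subgroup of $G$ with $[N,G]<G'$. If all the elements of $G\setminus N$ are Camina elements, then $V(G)=N$.
\end{lemma}

\begin{proof}
The nonlinear irreducible characters vanish off $N$, so $V(G)\le N$. The group $G/[N,G]$ has a nonlinear irreducible character, and this character has no zero on the central subgroup $N/[N,G]$. Thus, $N\le V(G)$.
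\end{proof}

Our construction is modeled on the familiar fact that a unitriangular matrix with no zero on its superdiagonal is a Camina element of the unitriangular group. We replace the entries by blocks that come from an enveloping algebra.

Fix a nonsingular Lie algebra $L$ of class $c$, and let $U=\bigoplus_{j\ge0}U_j$ be its ordinary universal enveloping algebra, with the grading induced from $L$. Each $U_j$ is finite. By the Poincar\'e--Birkhoff--Witt theorem, $L$ embeds in $U$ and $U$ has no zero divisors (see Chapter V of \cite{Jac}). Let $M=U/\bigoplus_{j>c}U_j$, and write $M_j$ for the image of $U_j$. Let $E_i$ be the space of linear maps $M\to M$ that send $M_j$ into $M_{j+i}$ for every $j$. Then $E_i=0$ for $i>c$.

Left multiplication maps $L_i$ into $E_i$, and evaluation at $1$ shows that this map is injective. Thus, we may view $L$ as a graded Lie subalgebra of $\bigoplus E_i$, where the Lie product is $[a,u]=au-ua$.

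\begin{lemma}\label{onto}
If $0\ne a\in L_1$, then $[a,E_i]=E_{i+1}$ for all $i\ge1$.
\end{lemma}

\begin{proof}
Let $f\in E_{i+1}$. We define $u\in E_i$ on $M_0,M_1,\dots,M_c$ in turn, starting with $u=0$ on $M_0$. Suppose that $u$ has been defined on $M_j$, where $j<c$. Since $U$ has no zero divisors, $a$ maps $M_j$ injectively into $M_{j+1}$. Hence, we may set $u(am)=au(m)-f(m)\in M_{j+1+i}$ for $m\in M_j$, and let $u$ be zero on a complement of $aM_j$ in $M_{j+1}$. Now $au-ua$ agrees with $f$ on $M_j$ for every $j<c$, and both maps are zero on $M_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
By Lemma \ref{lie}, we only need to construct $G$ from $L$. For $i\ge 1$, set $J_i=\bigoplus_{j\ge i}E_j$ and $P_i=1+J_i$. These $P_i$ are $p$-groups, $P_{c+1}=1$, and taking the component of degree $i$ identifies $P_i/P_{i+1}$ with $E_i$. Suppose that $g\in P_i$ and $k\in P_j$ have components $a\in E_i$ and $u\in E_j$. Since $g^{-1}k^{-1}gk=1+(kg)^{-1}(gk-kg)$ and $g^k=g+k^{-1}(gk-kg)$, we have
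\begin{equation}\label{comm}
[g,k]\equiv1+[a,u]\quad\text{and}\quad g^k\equiv g+[a,u]\pmod{J_{i+j+1}}.
\end{equation}
We define
$$
G=1+L_1+J_2,\qquad D=1+L_2+J_3.
$$
Both are subgroups of $P_1$, and $G'\le D$ by (\ref{comm}).

Let $g\in G\setminus P_2$, and let $a\ne 0$ be its component of degree one. We show that $g$ is conjugate in $G$ to every element $t$ of $gD=g+L_2+J_3$. As $L$ is nonsingular, there is $u\in L_1$ so that $[a,u]$ is the component of degree two of $t-g$. Then $g^{1+u}\equiv t\pmod{J_3}$. Now suppose that a conjugate $g_1$ of $g$ satisfies $g_1\equiv t\pmod{J_{j+1}}$, where $j\ge2$. The component of degree one of $g_1$ is still $a$. By Lemma \ref{onto}, there is $u\in E_j$ so that $[a,u]$ is the component of degree $j+1$ of $t-g_1$. Then $1+u\in G$ and $g_1^{1+u}\equiv t\pmod{J_{j+2}}$. Since $J_{c+1}=0$, this process reaches $t$.

It follows that $G'=D$ and that all the elements of $G\setminus P_2$ are Camina elements. Also, $[P_2,G]\le P_3<D$, and so $V(G)=P_2$ by Lemma \ref{recog}. For $j\ge2$, Lemma \ref{onto} and (\ref{comm}) give $[P_j,G]P_{j+2}=P_{j+1}$. Applying this for all $j\ge i$, we obtain $[P_i,G]=P_{i+1}$ when $i\ge 2$. Therefore, $V_i=P_{i+1}$ for all $i\ge1$.

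We now have $P_{i+1}=V_i\le G_i\le P_i$. Because $L_{i+1}=[L_i,L_1]$, induction and (\ref{comm}) show that the image of $G_i$ in $E_i$ is $L_i$. Thus, $G_i/V_i\cong L_i$, and by (\ref{comm}) these isomorphisms respect the Lie product. We conclude that $L(G)\cong L$ and that $G$ has class $c$. Since $V_c=1$, we have $V(G)\le Z_{c-1}$. The opposite inclusion holds in every nonabelian nilpotent group of class $c$, by Corollary 3.8 of \cite{vos}.
\end{proof}

\section{Nonsingular Lie algebras}

Throughout this section, $L$ is a nonsingular Lie algebra over $\F_p$ and $W=L_1$. Dimensions are over $\F_p$ unless we say otherwise, and a star denotes the dual space. For $a\in W$, we set $C(a)=\{w\in W\mid[a,w]=0\}$.

If $0\ne\zeta\in L_2^*$, then $\zeta([u,w])$ is a nondegenerate alternating form on $W$. Hence, $\dim W=2n$ for some $n$, and we write $q=p^n$ and $m=\dim L_2$. The Pfaffian of this form is a homogeneous polynomial of degree $n$ in the $m$ coordinates of $\zeta$, and it has no nontrivial zero. By the Chevalley--Warning theorem, we obtain the well-known inequality $m\le n$.

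For $0\ne\lambda\in L_3^*$, we define
$$
B_\lambda=\{w\in W\mid\lambda([L_2,w])=0\}.
$$
Our first lemma is the Lie algebra form of an argument in Section 4 of \cite{vos}, which goes back to Macdonald \cite{Mac}.

\begin{lemma}\label{Blambda}
Suppose $0\ne\lambda\in L_3^*$. Then the following are true:
\begin{enumerate}
\item $m=n=\dim B_\lambda$.
\item $C(b)=B_\lambda$ for all nonzero $b\in B_\lambda$. In particular, $[B_\lambda,B_\lambda]=0$, and two distinct subspaces of the form $B_\lambda$ are complements in $W$.
\item $\lambda([z,w])$ is a perfect pairing of $L_2$ with $W/B_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B=B_\lambda$. Since $L_3=[L_2,W]$, we have $B<W$. Since $W/B$ embeds in $L_2^*$, we have $\dim B\ge2n-m\ge n$. Let $0\ne b\in B$ and $w\in C(b)$. For $u\in W$, the identity $[u,b,w]+[b,w,u]+[w,u,b]=0$ gives $\lambda([u,b,w])=0$. As $[W,b]=L_2$, this means that $w\in B$. Thus, $C(b)\le B$.

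Now take $a\in W\setminus B$. By the previous paragraph, $C(a)\cap B=0$. Since $\dim C(a)=2n-m$, we obtain $\dim B\le m\le n$. This proves (1), and (2) and (3) follow by comparing dimensions.
\end{proof}

We next show that $L_3$ is large when $L_4\ne0$.

\begin{lemma}\label{large}
If $L_4\ne0$, then $\dim L_3\ge n$.
\end{lemma}

\begin{proof}
Fix $0\ne\nu\in L_4^*$, and set $N=\{w\in W\mid\nu([L_3,w])=0\}$. Then $N<W$, and $W/N$ embeds in $L_3^*$, so it suffices to show that $\dim N\le n$. For $z\in L_2$ and $w,w'\in W$, we have
$$
[z,[w,w']]=[z,w,w']-[z,w',w].
$$
Suppose first that $\nu([z,L_2])\ne0$ for some $z\in L_2$. Then $\nu([z,[w,w']])$ is a nondegenerate alternating form on $W$ that vanishes on $N\times N$, and so $\dim N\le n$.

Suppose instead that $\nu([L_2,L_2])=0$. Choose $w'\in W\setminus N$, and define $0\ne\lambda\in L_3^*$ by $\lambda(t)=\nu([t,w'])$. For $w\in N$ and $z\in L_2$, we have $\lambda([z,w])=\nu([z,w',w])=0$. Hence, $N\le B_\lambda$, and Lemma \ref{Blambda} applies.
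\end{proof}

We say that $L$ has {\it Heisenberg type} if $W$ and $L_2$ can be identified, as vector spaces over $\F_p$, with $\F_q^2$ and $\F_q$ so that $[(x,y),(x',y')]=xy'-x'y$. Our goal is to prove that $L$ has Heisenberg type when $\dim L_3>2n/3$.

To do this, we set up some notation. Fix $0\ne\lambda\in L_3^*$, let $B=B_\lambda$, let $A$ be a complement of $B$ in $W$, and fix $0\ne b_0\in B$. By Lemma \ref{Blambda}, the map $x\mapsto[x,b]$ is a bijection $A\to L_2$ for each nonzero $b\in B$. Hence, for $b\in B$ we can define $s_b\in\End(A)$ by
$$
[x,b]=[s_bx,b_0]\qquad(x\in A).
$$
The map $b\mapsto s_b$ is linear, $s_{b_0}=1$, and $s_b$ is invertible for $b\ne0$. Thus, $\cS=\{s_b\mid b\in B\}$ is a subspace of order $q$, and $\cS x=A$ for all nonzero $x\in A$. (In the language of semifields, $\cS$ is a spread set.)

Suppose that $\cS$ is a field $K$, and choose $0\ne e\in A$. We identify $K$ with $A$ by $x\mapsto xe$, with $B$ by $s_b\mapsto b$, and with $L_2$ by $z\mapsto[ze,b_0]$. Then $W=K\times K$, and
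\begin{equation}\label{twisted}
[(x,y),(x',y')]=xy'-x'y+\gamma(x,x'),
\end{equation}
where the alternating biadditive map $\gamma\colon K\times K\to K$ is the restriction of the Lie product to $A$.

We now treat two cases, according to the number of subspaces $B_\lambda$.

\begin{lemma}\label{one}
Suppose that $\dim L_3>2n/3$ and that all the subspaces $B_\lambda$ are equal. Then $L$ has Heisenberg type.
\end{lemma}

\begin{proof}
We have $[L_2,B]=0$, so the Jacobi identity gives
\begin{equation}\label{sym}
[x,b,u]=[u,b,x]\qquad(x,u\in A,\ b\in B).
\end{equation}
Hence, the bilinear forms $f_b(x,u)=\lambda([x,b,u])$ on $A$ are symmetric. The form $f=f_{b_0}$ is nondegenerate, and $f_b(x,u)=f(s_bx,u)$.

For $\rho\in L_3^*$, Lemma \ref{Blambda} (3) gives a unique $\alpha=\alpha_\rho\in\End(A)$ so that $\rho([z,u])=\lambda([z,\alpha u])$ for all $z\in L_2$ and $u\in A$. The map $\rho\mapsto\alpha_\rho$ is linear, and it is injective because $L_3=[L_2,A]$. By (\ref{sym}), the form $f_b(x,\alpha u)=\rho([x,b,u])$ is symmetric, so $\alpha$ is self-adjoint for every $f_b$. Therefore,
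$$
f(s_b\alpha x,u)=f_b(\alpha x,u)=f_b(x,\alpha u)=f(s_bx,\alpha u)=f(\alpha s_bx,u),
$$
and $\alpha$ lies in the centralizer $K$ of $\cS$ in $\End(A)$. Since $\cS$ acts irreducibly, $K$ is a field by the theorems of Schur and Wedderburn. Now $\dim K$ divides $n$ and $\dim K\ge\dim L_3>n/2$, so $\dim_KA=1$. It follows that $\cS\subseteq K$, and comparing orders, $\cS=K$. We may thus use the coordinates in (\ref{twisted}).

Define $\pi\colon K\to L_3$ by $\pi(z)=[z,(1,0)]$. Taking $x=1$ and $b=z$ in (\ref{sym}), we see that $[z,(u,0)]=\pi(zu)$ for all $z,u\in K$. Hence, $\pi$ is onto, and its kernel $S$ has dimension less than $n/3$. The Jacobi identity for three elements of $A$ says that
\begin{equation}\label{eta}
\eta(x,y,u)=\gamma(x,y)u+\gamma(y,u)x+\gamma(u,x)y
\end{equation}
always lies in $S$. Expanding, and using that $\gamma$ is alternating, we find that
$$
\eta(x,y,u)\,w=\eta(w,y,u)\,x+\eta(x,w,u)\,y+\eta(x,y,w)\,u
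$$
for all $x,y,u,w\in K$. If some $\eta(x,y,u)$ were nonzero, then letting $w$ vary would give $K=Sx+Sy+Su$. This is impossible since $3\dim S<n$. Thus, $\eta=0$.

Taking $u=1$ in (\ref{eta}), we obtain $\gamma(x,x')=xg(x')-x'g(x)$, where $g(x)=\gamma(1,x)$. The right side of (\ref{twisted}) is now $x(y'+g(x'))-x'(y+g(x))$, and so the coordinates $(x,y+g(x))$ show that $L$ has Heisenberg type.
\end{proof}

In the other case, we find a symmetric trilinear form. The ring $H$ in the proof is the center of this form in the sense of Harrison \cite{Har}. The last step is Dickson's observation that a finite semifield of dimension two over its center is a field.

\begin{lemma}\label{two}
Suppose that $\dim L_3>2n/3$ and that the subspaces $B_\lambda$ are not all equal. Then $L$ has Heisenberg type.
\end{lemma}

\begin{proof}
By Lemma \ref{Blambda}, we may take the complement $A$ of $B=B_\lambda$ to be $B_\kappa$ for some nonzero $\kappa\in L_3^*$. Then $[A,A]=[B,B]=0$, and the Jacobi identity gives
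\begin{equation}\label{sym2}
[x,b,u]=[u,b,x],\qquad[x,b,b']=[x,b',b]
\end{equation}
for $x,u\in A$ and $b,b'\in B$. By Lemma \ref{Blambda} (3), there is a linear bijection $\theta\colon A\to B$ so that $\lambda([z,u])=\kappa([z,\theta u])$ for all $z\in L_2$ and $u\in A$. For $x,y,u\in A$, we set
$$
T(x,y,u)=\lambda([x,\theta y,u])=\kappa([x,\theta y,\theta u]).
$$
By (\ref{sym2}), $T$ is symmetric in $x,u$ and in $y,u$, and hence in all three variables. If $x$ and $y$ are nonzero, then $[x,\theta y]\ne0$, and so $T(x,y,A)\ne0$.

Let $H$ be the set of those $\alpha\in\End(A)$ that satisfy
$$
T(\alpha x,y,u)=T(x,\alpha y,u)=T(x,y,\alpha u)
$$
for all $x,y,u\in A$. Since $T$ is symmetric, the first equality implies the second. For $\alpha,\beta\in H$, each of $T(\alpha\beta x,y,u)$, $T(x,\alpha\beta y,u)$, and $T(\beta\alpha x,y,u)$ equals $T(x,\beta y,\alpha u)$. Thus, $H$ is a commutative ring. If $\alpha\in H$ and $\alpha y=0$ for some $y\ne0$, then $T(\alpha x,y,A)=0$ for all $x$, and so $\alpha=0$. It follows that $H$ is a field.

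Given $\rho\in L_3^*$, define $\alpha,\beta\in\End(A)$ by
$$
\rho([z,u])=\lambda([z,\alpha u]),\qquad\rho([z,\theta u])=\lambda([z,\beta u])\qquad(z\in L_2,\ u\in A).
$$
By (\ref{sym2}), $T(x,y,\alpha u)=\rho([x,\theta y,u])$ is symmetric in $x,u$, and $T(x,y,\beta u)=\rho([x,\theta y,\theta u])$ is symmetric in $y,u$. Both are symmetric in $x,y$, and hence in all three variables. Therefore, $\alpha,\beta\in H$. The pair $(\alpha,\beta)$ determines $\rho$, so $2\dim H\ge\dim L_3>2n/3$. We deduce that $\dim_HA\le2$.

Write $b_0=\theta y_0$. The map $s_{\theta y}$ is characterized by the identity $T(x,y,u)=T(s_{\theta y}x,y_0,u)$. For $\alpha\in H$, we have $T(\alpha s_{\theta y}x,y_0,u)=T(x,y,\alpha u)$, and this equals both $T(\alpha x,y,u)$ and $T(x,\alpha y,u)$. Hence, $\alpha s_{\theta y}=s_{\theta y}\alpha=s_{\theta\alpha y}$. Thus, $\cS$ is an $H$-subspace of $\End_H(A)$ that contains $1$, and $\dim_H\cS=\dim_HA\le2$. Either $\cS=H$, or $\cS=H+H\tau$ for some $\tau$, which satisfies a monic quadratic equation over $H$ by the Cayley--Hamilton theorem. In both cases, $\cS$ is a commutative ring whose nonzero elements are injective maps, so $\cS$ is a field. Now (\ref{twisted}) holds, and $\gamma=0$ because $[A,A]=0$.
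\end{proof}

We finish this section by identifying the algebras of Heisenberg type.

\begin{lemma}\label{free}
If $L$ has Heisenberg type, then $L\cong F/I$ for a graded ideal $I$ with $I_1=I_2=0$.
\end{lemma}

\begin{proof}
Let $X$ be the graded Lie algebra over $\F_p$ that is generated by the $\F_p$-space $W=\F_q^2$, subject to the relations $\sum_j[u_j,v_j]=0$ whenever $\sum_j\det(u_j,v_j)=0$. Both $L$ and $F$ are graded quotients of $X$. We show that $\dim X_i\le n\ell(i)=\dim F_i$ for all $i$, so that $X\cong F$.

Let $\sigma\in\End(W)$ be multiplication by an element that generates $\F_q$ over $\F_p$. In $X$, we have $[\sigma u,v]=[u,\sigma v]$ for $u,v\in W$, and this remains true in $X\otimes_{\F_p}\F_q$. On $W\otimes_{\F_p}\F_q$, the map $\sigma$ is diagonalizable with $n$ eigenspaces, each of dimension two over $\F_q$. The identity above shows that distinct eigenspaces commute. Thus, $X\otimes_{\F_p}\F_q$ is the sum of $n$ commuting $\F_q$-subalgebras, each generated by two elements of degree one. Witt's formula now gives $\dim X_i\le n\ell(i)$, as wanted. Finally, $I_1=I_2=0$ because $|L_1|=q^2$ and $|L_2|=q$.
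\end{proof}

\section{The indices of the central series}

We now return to groups. In this section, $V_2<G_2$, $|G:V_1|=q^2$, and $L=L(G)$. We prove Theorem \ref{cents} and the restrictions in Theorems \ref{bounds} and \ref{struct}. The assertions in those two theorems that certain groups exist are proved in Section \ref{examples}.

\begin{proof}[Proof of conclusions (1) and (2) of Theorem \ref{struct}]
By Lemma \ref{large}, either hypothesis implies that $\dim L_3>2n/3$. Hence, $L$ has Heisenberg type by Lemmas \ref{one} and \ref{two}, and Lemma \ref{free} gives (2). Since $L$ is nonsingular, the center of $G/V_2$ is $V_1/V_2$. Thus, the commutator map of $G/V_2$ is the product $L_1\times L_1\to L_2$. It follows that (1) is equivalent to $L$ having Heisenberg type.
\end{proof}

Although the components of $F/I$ need not be vector spaces over $\F_q$, the field is still visible in the annihilators.

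\begin{lemma}\label{ann}
Suppose that $L=F/I$ is as in Lemma \ref{free}, and identify $L_1$ with $F_1$. Let $i\ge 2$. Then the following are true:
\begin{enumerate}
\item If $a,b$ is an $\F_q$-basis of $L_1$, then $L_{i+1}=[L_i,a]+[L_i,b]$.
\item If $Y$ is a proper subgroup of $L_{i+1}$, then $\{w\in L_1\mid[L_i,w]\subseteq Y\}$ is either $0$ or an $\F_q$-line.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w\in F_1$ and $0\ne\alpha\in\F_q$, we have $[F_i,\alpha w]=[\alpha F_i,w]=[F_i,w]$. Hence, $[L_i,\alpha w]=[L_i,w]$. Both conclusions follow from this and $L_{i+1}=[L_i,L_1]$.
\end{proof}

\begin{proof}[Proof of conclusions (1)--(3) of Theorem \ref{bounds}]
Conclusion (1) is known for $i\le2$. If $i\ge3$ and Theorem \ref{struct} applies, then $|L_i|\le|F_i|=q^{\ell(i)}$. If it does not apply, then $|L_3|\le q^{2/3}$ and $L_i=0$ for $i\ge4$.

Conclusion (2) is clear for $i=1$, and it is Lemma \ref{Blambda} (1) for $i=2$. If $3\le i<h$, then $L=F/I$ by Theorem \ref{struct}. Choose $0\ne\nu\in L_{i+1}^*$. By Lemma \ref{ann} (2), the kernel of the map $L_1\to L_i^*$ that sends $w$ to $z\mapsto\nu([z,w])$ has order at most $q$. Thus, $|L_i|\ge q$.

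For $i\le3$, conclusion (3) follows from (1), so assume that $i\ge4$ and $L_i\ne0$. Again, $L=F/I$. Since $G'/V_i$ is abelian, $[L_r,L_s]=0$ whenever $r,s\ge2$ and $r+s=i$. Hence, $L_i$ is a quotient of the component of degree $i$ in the free metabelian algebra $F/F''$. If $x,y$ are the free generators, then that component is spanned over $\F_q$ by the $i-1$ products $[y,x,x,\dots,x,y,\dots,y]$ that consist of $[y,x]$ followed by $j$ copies of $x$ and $i-2-j$ copies of $y$, where $0\le j\le i-2$.
\end{proof}

We now obtain the results on centralizers. Once conclusion (2) is known, the arguments regarding $C_i'$, $V(C_i)$, and conclusion (4) are those that Lewis used for $i=2$.

\begin{proof}[Proof of Theorem \ref{cents}]
Since the product in $L$ is well defined, $[G_i,V_1]\le V_{i+1}$. Thus, $V_1\le C_i$, and $N=C_i/V_1$ is the set of $w\in L_1$ with $[L_i,w]=0$.

Suppose that $L$ has Heisenberg type. By Lemma \ref{ann}, $N$ is $0$ or an $\F_q$-line, and $|L_{i+1}|\le|L_i|^2$. If $N\ne0$, then choosing $b\in N$ in Lemma \ref{ann} (1) gives $|L_{i+1}|\le|L_i|$. Suppose instead that $L$ does not have Heisenberg type. Then $i=2$ and $|L_3|\le q^{2/3}<|L_2|$. Also, $N$ is the intersection of the subspaces $B_\lambda$, so by Lemma \ref{Blambda} it is $0$ or equal to one of them. This proves (1), (2), and the inequality in (3).

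Now assume that $N\ne0$. In both cases, $N=C(b)$ for all nonzero $b\in N$. In particular, $C_i'\le V_2$. Let $g\in C_i\setminus V_1$ and $t\in V_2$. As $g$ is a Camina element of $G$, we have $t=[g,y]$ for some $y\in G$. Then $yV_1\in C(gV_1)=N$, so $y\in C_i$. It follows that $C_i'=V_2$ and that $g$ is a Camina element of $C_i$. Since $V_2\ge G_3>1$, the group $C_i$ is nonabelian, and $V(C_i)\le V_1$.

Finally, suppose that $Q=V_2/[V_1,C_i]$ is nontrivial. Commutation in $C_i$ induces an alternating biadditive map $N\times N\to Q$, and we have just seen that it maps $\{b\}\times N$ onto $Q$ for each nonzero $b\in N$. Hence, $Q$ is an elementary abelian $p$-group, and composing with a nonzero functional on $Q$ gives a nondegenerate alternating form on $N$. Therefore, $q=|N|$ is a square.
\end{proof}

\section{Examples}\label{examples}

In this section, we show that our results cannot be improved. Fix a power $q$ of a prime $p$ and an integer $h\ge2$. By Theorem \ref{real}, for most of the examples it is enough to exhibit a nonsingular Lie algebra.

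We begin with the quotients of $F$. Since $[a,F_1]=F_2$ for all nonzero $a\in F_1$, every finite quotient $F/I$ by a graded ideal with $I_1=0$ and $I_2<F_2$ is nonsingular. This gives the converse in Theorem \ref{struct}. Write $F_{>h}=\bigoplus_{j>h}F_j$. From $F/F_{>h}$, we obtain a $p$-group of class and vanishing height $h$ with $V(G)=Z_{h-1}$ and $|G_i:V_i|=q^{\ell(i)}$ for all $i\le h$.

We next show that the intermediate values occur. Taking $I=X+F_{>h}$, where $X$ is any proper subgroup of $F_h$, we see that $|G_h:V_h|$ can be any power of $p$ from $p$ to $q^{\ell(h)}$. Now let $3\le i<h$. Consider the $\F_q$-Lie algebra with basis $x,y_1,y_2,\dots$, where $[y_j,x]=y_{j+1}$ and the $y_j$ commute. It is generated by $x$ and $y_1$, so it is $F/Y$ for a graded ideal $Y$, and $|F_j:Y_j|=q$ for all $j\ge2$. For any subgroup $X$ of $Y_i$, the sum
$$
I=X+Y_{i+1}+\dots+Y_h+F_{>h}
$$
is a graded ideal. The algebra $F/I$ has class $h$, and its component of degree $i$ has order $|F_i:X|$. This can be any power of $p$ from $q$ to $q^{\ell(i)}$.

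Our next example is the metabelian group in Theorem \ref{bounds}. Let $E=\F_q(\omega)$ be the extension of $\F_q$ of degree $h$, and let $R=E[t]/(t^h)$. The pairs $(u,r)$ with $u\in1+tR$ and $r\in R$ form a metabelian $p$-group under $(u,r)(u',r')=(uu',r+ur')$. We identify $(1,r)$ with $r$, and then
\begin{equation}\label{aff}
[(u,r),(u',r')]=(uu')^{-1}\bigl((u-1)r'-(u'-1)r\bigr).
\end{equation}
Let $u_1$ be the coefficient of $t$ in $u$, and let $r_0$ be the constant term of $r$. The map $(u,r)\mapsto(u_1,r_0)$ is a homomorphism onto $E\times E$. We let $N$ be its kernel, and we let $G$ be the preimage of $\{(x+\omega y,y)\mid x,y\in\F_q\}$. Thus, $|G:N|=q^2$.

For two elements of $G$, the commutator (\ref{aff}) is congruent to $(xy'-x'y)t$ modulo $t^2R$. If $g=(u,r)\in G\setminus N$, then $u_1\ne0$, so the commutators of $g$ with the elements of $t^jR$ fill out $t^{j+1}R$ for each $j\ge1$. These two facts show that $G'=\F_qt+t^2R$ and that every element of $G\setminus N$ is a Camina element. Also, $[N,G]=t^2R<G'$. By Lemma \ref{recog}, $V(G)=N$, and it follows that $V_i=t^iR$ for $i\ge2$. Commutation of $g$ with an element of $t^jR$ multiplies the coefficient of $t^j$ by $u_1=x+\omega y$ and raises the degree by one. By induction,
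$$
G_i=(\F_q+\F_q\omega+\dots+\F_q\omega^{i-2})\,t^{i-1}+t^iR\qquad(2\le i\le h).
$$
Hence, $G$ has vanishing height $h$, and $|G_i:V_i|=q^{i-1}$ for $2\le i\le h$. This completes the proof of Theorem \ref{bounds}.

We now show that the exponent $2/3$ in Theorem \ref{struct} is the right one. Suppose that $q=r^3$, and let $e_1,e_2,e_3$ be a basis of $K=\F_q$ over $\F_r$. Let $\gamma\colon K\times K\to K$ be the alternating $\F_r$-bilinear map with $\gamma(e_1,e_2)=1$ and $\gamma(e_2,e_3)=\gamma(e_3,e_1)=0$. The map $\eta$ in (\ref{eta}) is alternating and $\F_r$-trilinear, and $\eta(e_1,e_2,e_3)=e_3$. Hence, all its values lie in $S=\F_re_3$. We set
$$
L_1=K\times K,\qquad L_2=K,\qquad L_3=K/S.
$$
We define the product on $L_1$ by (\ref{twisted}), and we set $[z,(x,y)]=-[(x,y),z]=zx+S$ for $z\in L_2$. All products of higher degree are zero. The Jacobi sum of three elements $(x_j,y_j)$ of $L_1$ is $\eta(x_1,x_2,x_3)+S=0$, so $L$ is a Lie algebra, and it is generated by $L_1$. If $x\ne0$, then $[(x,y),0\times K]=K$, and if $y\ne0$, then $[(0,y),K\times0]=K$. Thus, $L$ is nonsingular, and $|L_3|=q^{2/3}$.

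In an algebra of Heisenberg type, $[C(a),C(a)]=0$ for all nonzero $a\in L_1$. Here, $C((1,0))=\{(x,-g(x))\mid x\in K\}$, where $g(x)=\gamma(1,x)$. If these elements commuted, then $\gamma(x,x')=xg(x')-x'g(x)$ for all $x,x'$, and this would force $\eta=0$. Therefore, $L$ does not have Heisenberg type, and conclusion (1) of Theorem \ref{struct} fails for the group that Theorem \ref{real} provides. This completes the proof of Theorem \ref{struct}.

Finally, we consider the suggestion in Section 5 of \cite{vos} that, when $V_3<G_3$, we have $C=V_1$ exactly when $|G_3:V_3|=q^2$. If $V_1<C$, then $|G_3:V_3|\le q$ by Theorem \ref{cents}, so one implication always holds. If $q=p$ and $|G_3:V_3|<q^2$, then $L_3$ has dimension one. There is then only one subspace $B_\lambda$, and it equals $C/V_1$, so the other implication holds as well. If $q>p$, we take $L=F/(X+F_{>3})$, where $X$ is a subgroup of order $p$ in $F_3$. For each nonzero $w\in F_1$, the subgroup $[F_2,w]$ has order $q$, and so it is not contained in $X$. The corresponding group has $C=V_1$, but $|G_3:V_3|=q^2/p$.

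\end{document}
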